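# Diversity-Multiplexing Tradeoff of the Noncoherent MIMO Block-Fading Channel with Short Coherence Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** When a fading channel stays constant for only a few symbols, the cost of learning it limits both rate and reliability. The diversity-multiplexing tradeoff of the noncoherent Rayleigh block-fading channel is known for a coherence time $T$ that is long compared with the antenna arrays. We study the opposite regime, with $N\ge T-1$ receive antennas and any number $M$ of transmit antennas. The difficulty is that the outage bound is too weak for codes that use more than $T/2$ antennas. We prove that, after a light expurgation, the union-Bhattacharyya bound is tight for every code whose output covariances have comparable determinants. It follows that inverting all covariances preserves the error probability, up to a factor at most polylogarithmic in the signal-to-noise ratio. Using this duality, we determine the tradeoff for every even $T$, every $M$ and every number of fading blocks, with no restriction on the codebook. Pilot-assisted transmission from $\min(M,T/2)$ antennas is optimal at all multiplexing gains. For odd $T$ and $M>T/2$ we determine the tradeoff on an interval of low multiplexing gains and bound it elsewhere.

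## I. Introduction

Multiple antennas can be used to raise the data rate of a wireless link or to lower its error probability. At high signal-to-noise ratio (SNR), the balance between these two uses is described by the diversity-multiplexing tradeoff (DMT) of Zheng and Tse [1]. With perfect channel state information (CSI) at the receiver, the DMT is attained by explicit algebraic codes, over one fading block [2] or several [3].

In high-mobility and short-packet links, CSI cannot be taken for granted. The fading must be learnt within a coherence time of $T$ symbols, and a large receive array can easily have more than $T$ elements. The appropriate model is the *noncoherent* block-fading channel [4], in which neither terminal knows the fading realisation.

The ergodic capacity of this channel is well understood at high SNR. With $M$ transmit and $N$ receive antennas, its pre-log is $m^*(1-m^*/T)$, where $m^*=\min(M,N,\lfloor T/2\rfloor)$ [5]. Yang *et al.* [6] showed that for $T<M+N$ unitary inputs no longer attain the constant term of the capacity expansion. A converse for short coherence times therefore cannot simply assume unitary codewords.

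Less is known about reliability. Zheng and Tse [7], [8] obtained the noncoherent DMT under the condition $T\ge 2m^*+N+1$; see the summary in [9, Sec. IV]. Dayal *et al.* [10] and El Gamal *et al.* [11] studied the diversity of training-based codes. Godavarti [12] recently derived zero-rate diversity orders from Bhattacharyya distances. To our knowledge, the optimal tradeoff over all codes has remained open for short coherence times. In particular, it has not been known whether more than $T/2$ antennas, possibly driven at different power levels, can improve it.

In this paper we answer this question in the negative when $N\ge T-1$ and $T$ is even, and we give the exact DMT. For $M\le T/2$ an outage argument in the spirit of [1], [7] is enough, so the substance of the result lies in the case $M>T/2$. Our main tool is a reverse union bound. General bounds of this kind, such as those in [13], [14], require control of the intersections of pairwise error events. We avoid this by means of a Hardy inequality on the cone of positive definite matrices. The reverse union bound allows us to exchange a code using $m$ antennas for one using $T-m$ antennas, to which the outage argument applies. We do not settle the case $N\le T-2$, and for odd $T$ with $M>T/2$ our result is partial.

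Section II introduces the channel, and Section III describes codes through their output distributions. Section IV gives the reverse union bound, the duality and the outage bound. Sections V and VI treat even and odd coherence times, and Section VII concludes. The longer proofs are collected in the Appendices.

## II. System Model

A codeword spans $B\ge1$ fading blocks of $T\ge2$ symbols each. The signal received in block $b$ is

$$
Y_b=\sqrt\rho\,H_bX_b+Z_b,\qquad b=1,\dots,B, \tag{1}
$$

where $X_b\in\mathbb C^{M\times T}$ is the input and $\rho$ is the SNR. The entries of $H_b\in\mathbb C^{N\times M}$ and $Z_b\in\mathbb C^{N\times T}$ are independent $\mathcal{CN}(0,1)$ variables, independent across blocks and unknown to both terminals. Throughout the paper we assume

$$N\ge T-1 .$$

A code has $J$ equiprobable codewords $(X_{w,1},\dots,X_{w,B})$, subject only to

$$\frac1J\sum_{w=1}^J\sum_{b=1}^B\|X_{w,b}\|_F^2\le BT .$$

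We denote by $P_e$ its average error probability under maximum-likelihood (ML) decoding. A sequence of codes indexed by $\rho$ has multiplexing gain and diversity gain

$$
r=\lim_{\rho\to\infty}\frac{\log J}{BT\log\rho},\qquad d=\liminf_{\rho\to\infty}\frac{-\log P_e}{\log\rho}.
$$

The DMT $d^*(r)$ is the supremum of $d$ over all sequences with multiplexing gain $r$.

Let

$$K=\min(M,\lfloor T/2\rfloor),\qquad L=T-K .$$

Let $d_{K,N}(x)$ be the piecewise linear function through the points $(k,(K-k)(N-k))$, $k=0,\dots,K$, extended by zero for $x\ge K$. This convex function is the coherent DMT of a $K\times N$ system [1]. Define

$$
D(r)=B\,d_{K,N}\!\left(\frac{rT}{L}\right). \tag{2}
$$

We write $x^+=\max(x,0)$, and $\preceq$ for the positive semidefinite order. Eigenvalues $\lambda_j(\cdot)$ are listed in decreasing order, and logarithms are natural unless a base is shown. Unless stated otherwise, $c$, $C$ and the constants implied by $\lesssim$ are positive and depend only on $B,N,T$.

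## III. Output Distributions

Given message $w$, the rows of $Y_b$ are independent Gaussian vectors with covariance

$$A_{w,b}=I+\rho X_{w,b}^\dagger X_{w,b}.$$

Let $n=BT$, and let $\mathcal P$ be the cone of positive definite block-diagonal matrices with $B$ blocks of size $T$. Put $A_w=\operatorname{diag}(A_{w,b})$ and $Q(Y)=\operatorname{diag}(Y_b^\dagger Y_b)$. The output density is

$$
p_w(Y)=\pi^{-nN}(\det A_w)^{-N}\exp\!\big(-\operatorname{tr}A_w^{-1}Q(Y)\big). \tag{3}
$$

We call any list $\mathcal A=(A_1,\dots,A_J)$ in $\mathcal P$ a *family*, whether or not it arises from a code. Its ML error probability satisfies

$$
J\,P_e(\mathcal A)=\int\Big(\sum_wp_w-\max_wp_w\Big)\,dY. \tag{4}
$$

The right-hand side does not increase when members are removed.

The Bhattacharyya coefficient of two such densities, with $P=A^{-1}$ and $P'=A'^{-1}$, is

$$
\beta(A,A')=\left[\frac{\sqrt{\det P\det P'}}{\det\frac{P+P'}2}\right]^N
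=\left[\frac{\sqrt{\det A\det A'}}{\det\frac{A+A'}2}\right]^N. \tag{5}
$$

The union-Bhattacharyya bound reads

$$
P_e(\mathcal A)\le U(\mathcal A):=\frac1J\sum_{w\ne w'}\beta(A_w,A_{w'}). \tag{6}
$$

The coefficient (5) is a product over blocks. Hence $U$ is unchanged if, for some block $b$ and some $\alpha>0$, every $A_{w,b}$ is replaced by $\alpha A_{w,b}^{-1}$.

We say that a family has *profile* $\mu$ at SNR $\rho$ if $1\ge\mu_{b,1}\ge\dots\ge\mu_{b,T}\ge0$ for each $b$, and

$$
\tfrac14\rho^{\mu_{b,j}}\le\lambda_j(A_{w,b})\le4\rho^{\mu_{b,j}}\qquad\text{for all }w,b,j .
$$

The quantity

$$\bar m=\frac1B\sum_{b,j}\mu_{b,j}$$

is the effective number of transmit antennas. It equals $m$ for a unitary code on $m$ antennas. The *dual family* $\mathcal A^\vee=(\rho A_w^{-1})_w$ has profile $1-\mu_{b,T+1-j}$, and its effective number of antennas is $T-\bar m$.

## IV. Information Theoretic Preliminaries

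Our first result reverses (6). It holds for arbitrary families and is not asymptotic.

**Theorem IV.1.** *Let $\mathcal A$ be a family with $\det A_w\le\kappa\det A_{w'}$ for all $w,w'$. If $N\ge T$, there is a constant $\Gamma=\Gamma(B,N,T,\kappa)$ and a set $\mathcal W$ of messages such that*

$$
J-|\mathcal W|\le\Gamma J P_e(\mathcal A),\qquad
\sum_{w\ne w'\in\mathcal W}\beta(A_w,A_{w'})\le\Gamma JP_e(\mathcal A). \tag{7}
$$

*If $N=T-1$ and $I\preceq A_w\preceq\rho I$ for all $w$, with $\rho\ge3$, then (7) holds with $\Gamma=C(B,T,\kappa)(\log\rho)^{2n+B}$.*

*Proof.* See Appendix I. ∎

**Corollary IV.1.** *Under the assumptions of Theorem IV.1,*

$$
\frac{1}{2\Gamma}P_e(\mathcal A)\le P_e(\mathcal A^\vee)\le2\Gamma P_e(\mathcal A).
$$

*Proof.* Decode $\mathcal A^\vee$ by ML among the messages in $\mathcal W$ only. Inversion leaves $\beta$ unchanged, so (7) bounds the error probability by $2\Gamma P_e(\mathcal A)$. The dual family satisfies the same assumptions, which gives the other inequality. ∎

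For unitary codes, passing to the dual amounts to replacing each subspace by its orthogonal complement. This is a classical isometry of Grassmannian packings [15], and it preserves pairwise quantities. Corollary IV.1 shows that the error probability of the whole code is preserved as well, up to the factor $2\Gamma$, and that unitarity is not needed.

The second result is a sphere-packing form of the outage bound of [1], [7], adapted to general profiles.

**Theorem IV.2.** *Let $\mathcal A$ have profile $\mu$ at SNR $\rho\ge2$. Suppose that either $T\le2K+1$, or $\mu_{b,K+1}=0$ for all $b$. If $J\ge C$, then*

$$
P_e(\mathcal A)\ge c\,\rho^{-D(r_J)-BN(\bar m-K)^+},\qquad r_J=\frac{\log J}{BT\log\rho}. \tag{8}
$$

*Proof.* See Appendix II. ∎

The excess term in (8) reflects a limitation of outage arguments. A unitary code on $m$ antennas is in outage at vanishing rate only if all $BmN$ fading gains are small. The outage exponent therefore keeps growing with $m$. However, two subspaces of dimension $m>T/2$ always intersect, and the outage event takes no account of this.

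## V. Error Probability Analysis with Even Coherence Time

When $T$ is even, one of $\bar m$ and $T-\bar m$ is at most $T/2$. Applying Theorem IV.2 to the code or to its dual then removes the excess term.

**Theorem V.1.** *Let $N\ge T-1$, and let $T$ be even or $M\le T/2$. Every sequence of codes with multiplexing gain $0<r<KL/T$ satisfies*

$$P_e\ge\rho^{-D(r)-o(1)} .$$

*Proof.* See Appendix III. ∎

The matching scheme is the familiar combination of pilots and a coherent code [7], [10].

**Proposition V.1.** *For $T$ of either parity and $0<r<KL/T$, we have $d^*(r)\ge D(r)$.*

*Proof.* See Appendix IV. ∎

**Corollary V.1.** *Let $N\ge T-1$, and let $T$ be even or $M\le T/2$. Then $d^*(r)=D(r)$ for $0<r<KL/T$. In particular, for even $T$ and every $M\ge T/2$, the DMT is the piecewise linear function through the points*

$$
\left(\frac k2,\;B\Big(\frac T2-k\Big)(N-k)\right),\qquad k=0,1,\dots,\frac T2. \tag{9}
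$$

Each system parameter has a simple role in (9). The number of blocks multiplies the diversity, and the lack of CSI halves the multiplexing gain. The number of transmit antennas does not appear at all once it reaches $T/2$. Thus no codebook can profit in DMT from further antennas, even if it varies their number and their powers across blocks and codewords.

For single-block transmission, (9) is the coherent DMT of a $(T/2)\times N$ system with the rate axis halved. Table I lists its corner points for $N=8$. Every row has $T\le N$, and so lies outside the range covered by [7].

**Table I.** Corner points of the DMT for $B=1$, $N=8$ and any $M\ge T/2$.

| $T$ | $r\to0$ | $r=1/2$ | $r=1$ | $r=3/2$ | $r=2$ |
|---|---|---|---|---|---|
| 2 | 8 | 0 | | | |
| 4 | 16 | 7 | 0 | | |
| 6 | 24 | 14 | 6 | 0 | |
| 8 | 32 | 21 | 12 | 5 | 0 |

## VI. Error Probability Analysis with Odd Coherence Time

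For odd $T$, the case $M\le T/2$ is already covered by Corollary V.1. It remains to consider $T=2K+1$ and $M>K$. Duality now gives only $\bar m\le K+\frac12$. The value $K+\frac12$ occurs when $K$ antennas are driven at full power and one more is received at SNR $\sqrt\rho$.

**Theorem VI.1.** *Let $N\ge T-1$, let $T$ be odd and let $M>T/2$. For $0<r<KL/T$,*

$$
D(r)\le d^*(r)\le\min\left\{D(r)+\frac{BN}2,\;\frac{D(0)+D(2r)}2\right\}. \tag{10}
$$

*Proof.* See Appendix V. ∎

Since $D$ is affine on $[0,L/T]$, the second upper bound equals $D(r)$ for $r\le L/(2T)$.

**Corollary VI.1.** *Under the assumptions of Theorem VI.1, $d^*(r)=D(r)$ for $0<r\le (T+1)/(4T)$.*

At larger multiplexing gains the two sides of (10) differ, and we do not know whether an additional weak antenna can help.

## VII. Conclusion

We have determined the DMT of the noncoherent Rayleigh block-fading channel for every even coherence time $T$ and $N\ge T-1$ receive antennas, with any number of transmit antennas and blocks. Training on at most $T/2$ antennas is optimal among all codes. The converse rests on a reverse union bound for Gaussian covariance families, which shows that a code and its dual are equally reliable at high SNR. The cases $N\le T-2$, and odd $T$ with $M>T/2$ and $r>(T+1)/(4T)$, are not settled here.

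## Appendix I: Proof of Theorem IV.1

In this appendix constants may also depend on $\kappa$. Put $P_w=A_w^{-1}$ and $\Delta=\max_w\det A_w$. Set

- $s=N$ and $\ell=1$ if $N\ge T$;
- $s=N+1/\log\rho$ and $\ell=\log\rho$ if $N=T-1$.

Then $\eta=(s-T+1)/2$ satisfies $\eta\ge1/(2\ell)$.

### A. A Hardy inequality

Hardy-type inequalities on homogeneous cones, and their proof by a Schur test with power functions, are known [16], [17]. We prove the version that we need.

Let $\mathcal T$ be the group of block-diagonal lower triangular complex matrices with positive diagonal entries $t_{b,i}$, $1\le i\le T$. Each $Q\in\mathcal P$ is uniquely of the form $tt^\dagger$ with $t\in\mathcal T$. With $dt$ denoting Lebesgue measure, define

$$
d\sigma(Q)=\prod_{b,i}t_{b,i}^{1-2i}\,dt,\qquad d\nu(Q)=(\det Q)^s\,d\sigma(Q).
$$

Left multiplication by $h\in\mathcal T$ has Jacobian $\prod h_{b,i}^{2i-1}$. So $\sigma$ is a left Haar measure, and it is invariant under $Q\mapsto hQh^\dagger$. Right multiplication has Jacobian $\prod h_{b,i}^{2(T-i)+1}$. Inversion takes left Haar measure to right Haar measure, so in the variable $v=t^{-1}$ we have

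$$d\sigma=c\prod_{b,i} v_{b,i}^{2i-2T-1}\,dv .$$

Invariance also gives, for $S\in\mathcal P$,

$$
\nu\{Q\preceq S\}=(\det S)^s\,\nu\{Q\preceq I\}\gtrsim(\det S)^s. \tag{11}
$$

**Lemma 1.** *For a Borel set $\Omega\subset\mathcal P$, let $f(Q)=\sigma\{S\in\Omega:S\succeq Q\}$. Then*

$$\int f^2\,d\nu\lesssim\eta^{-2n}\nu(\Omega).$$

*Proof.* Let $g(tt^\dagger)=\prod_{b,i}t_{b,i}^{2(T-i+\eta)}$, so that $g(hQh^\dagger)=g(hh^\dagger)g(Q)$ for $h\in\mathcal T$. By invariance,

$$
\int_{S\succeq Q}\frac{d\sigma(S)}{g(S)}=\frac{C_1}{g(Q)},\qquad
\int_{Q\preceq S}\frac{d\nu(Q)}{g(Q)}=\frac{C_2(\det S)^s}{g(S)},
$$

where $C_1$ and $C_2$ are the values of these integrals at the identity.

If $tt^\dagger\succeq I$, all entries of $v=t^{-1}$ have modulus at most one, and the integrand of $C_1$ is $c\prod v_{b,i}^{2\eta-1}$. If $tt^\dagger\preceq I$, all entries of $t$ have modulus at most one, and the integrand of $C_2$ is $\prod t_{b,i}^{2\eta-1}$. Hence $C_1,C_2\lesssim\eta^{-n}$.

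The Cauchy-Schwarz inequality gives

$$
f(Q)^2\le\frac{C_1}{g(Q)}\int_{S\in\Omega,\;S\succeq Q}g(S)\,d\sigma(S).
$$

Integrating against $\nu$ and exchanging the integrals yields $\int f^2d\nu\le C_1C_2\,\nu(\Omega)$. ∎

### B. Lower bounds on the error probability

For positive semidefinite $Q$, let $G(Q)=\#\{w:Q\preceq A_w\}$, and put

$$\Omega=\{Q\in\mathcal P:G(Q)\ge2\}.$$

If $Q(Y)\preceq A_w$, then $\operatorname{tr}P_wQ(Y)\le n$, and (3) gives $p_w(Y)\gtrsim\Delta^{-N}$. The integrand in (4) is therefore at least $c\Delta^{-N}(G-1)^+$, where $G=G(Q(Y))$. Thus

$$
JP_e(\mathcal A)\gtrsim\Delta^{-N}\int G\,\mathbf 1\{G\ge2\}\,dY. \tag{12}
$$

We next show that

$$
\nu(\Omega)\lesssim\ell^B\operatorname{vol}\{Y:G(Q(Y))\ge2\}. \tag{13}
$$

Apply the Gram-Schmidt process to the rows of $Y_b^\dagger$, as in the Bartlett decomposition [18]. This gives $Y_b^\dagger Y_b=t'_bt_b'^\dagger$, where $t'_b$ is lower trapezoidal of size $T\times\min(N,T)$ with positive diagonal. Lebesgue measure on $Y_b$ is carried to

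$$c\prod_{i\le\min(N,T)}t_{b,i}^{2(N-i)+1}\,dt'_b .$$

For $N\ge T$, the product of these measures over $b$ is a constant multiple of $\nu$, which proves (13).

For $N=T-1$, write $Q=tt^\dagger$, and let $t'_b$ consist of the first $T-1$ columns of block $b$ of $t$. With $\epsilon=1/\log\rho$, the factor of $d\nu$ belonging to block $b$ is

$$
\Big(\prod_{i<T}t_{b,i}^{2(N-i)+1}\,dt'_b\Big)\Big(\prod_{i<T}t_{b,i}^{2\epsilon}\Big)\,t_{b,T}^{2\epsilon-1}\,dt_{b,T}.
$$

On $\Omega$ we have $Q\preceq\rho I$, and so $t_{b,i}^2\le\rho$. The middle factor is then at most $e^{N}$, and the last factor integrates to at most $e/(2\epsilon)$. Since $t'_bt_b'^\dagger\preceq Q_b$, deleting the last column of each block preserves the condition $G\ge2$. This proves (13).

Combining (12) and (13),

$$
\Delta^{-N}\nu(\Omega)\lesssim\ell^BJP_e(\mathcal A). \tag{14}
$$

### C. Expurgation

Let $\delta=4^{-n}/2$. Call $w$ *crowded* if there is $w'\ne w$ with

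$$\det(P_w+P_{w'})\le\delta^{-n}\det P_w .$$

Let $\mathcal W$ be the set of messages that are not crowded.

Suppose that $w$ is crowded. Then $S=(P_w+P_{w'})^{-1}$ satisfies $S\preceq A_w$, $S\preceq A_{w'}$ and $\det S\gtrsim\Delta$. By a linear change of variables, the set $\{Y:Q(Y)\preceq S\}$ has volume $c(\det S)^N\gtrsim\Delta^N$. On this set $w$ is counted by $G$, and $G\ge2$.

Each crowded message thus contributes at least $c\Delta^N$ to the integral in (12). This proves the first inequality in (7).

### D. Bounding the multiplicity

Let $F(Q)=\#\{w\in\mathcal W:Q\preceq A_w\}$, and let $f$ be the function of Lemma 1 for the set $\Omega$ above.

**Lemma 2.** *If $Q\in\mathcal P$ and $F(Q)\ge2$, then $F(Q)\lesssim f(Q/4)$.*

*Proof.* Let $\mathcal L=\{w\in\mathcal W:Q\preceq A_w\}$. For each $w\in\mathcal L$, choose $w^*\in\mathcal L\setminus\{w\}$ to minimise $\det(P_w+P_{w^*})$. Define

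$$
S_w=(P_w+P_{w^*})^{-1},\qquad\mathcal N_w=\{S\in\mathcal P:S_w/2\preceq S\preceq S_w\}.
$$

We have $Q/2\preceq S_w$, $S_w\preceq A_w$ and $S_w\preceq A_{w^*}$. Hence

$$\mathcal N_w\subset\Omega\cap\{S\succeq Q/4\}.$$

By invariance, all the sets $\mathcal N_w$ have the same positive $\sigma$-measure. It suffices to show that each $S\in\mathcal P$ belongs to at most $C$ of them.

A common congruence changes neither the order $\preceq$ nor ratios of determinants, so we may take $S=I$. If $I\in\mathcal N_w$, then

$$
I/2\preceq P_w+P_{w^*}\preceq I. \tag{15}
$$

In particular $P_w\preceq I$. Since $w$ is not crowded, $\det P_w<\delta^n$, and so $\lambda_n(P_w)<\delta$.

Suppose that distinct $w_1,w_2\in\mathcal L$ both satisfy (15), and that $\|P_{w_1}-P_{w_2}\|\le\delta$ in operator norm. Then $P_{w_1}+P_{w_2}\preceq2I$, and the least eigenvalue of this sum is at most $3\delta$. Therefore

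$$
\det(P_{w_1}+P_{w_2})\le3\delta\,2^{n-1}<2^{-n}\le\det(P_{w_1}+P_{w_1^*}),
$$

which contradicts the choice of $w_1^*$.

The matrices $P_w$ with $I\in\mathcal N_w$ are thus $\delta$-separated in the bounded set $\{0\preceq P\preceq I\}$. Their number is bounded in terms of $n$. ∎

### E. Completion of the proof

By (5) and the assumption on the determinants,

$$
\beta(A_w,A_{w'})\lesssim\Delta^{-N}\det(P_w+P_{w'})^{-N}\lesssim\Delta^{-N}\det(P_w+P_{w'})^{-s}.
$$

The last step is trivial if $N\ge T$. If $N=T-1$, it follows from $P_w+P_{w'}\preceq2I$.

Every $Q\preceq(P_w+P_{w'})^{-1}$ satisfies both $Q\preceq A_w$ and $Q\preceq A_{w'}$. Using (11), Lemma 2 and Lemma 1 in turn,

$$
\sum_{w\ne w'\in\mathcal W}\det(P_w+P_{w'})^{-s}
\lesssim\int F(F-1)\,d\nu
\lesssim\int f(Q/4)^2\,d\nu(Q)
\lesssim\ell^{2n}\nu(\Omega).
$$

In the last step, the substitution $Q\mapsto4Q$ contributes the bounded factor $4^{ns}$. Together with (14), this gives the second inequality in (7), with $\Gamma\lesssim\ell^{2n+B}$. ∎

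## Appendix II: Proof of Theorem IV.2

For $\theta\in[0,1)$, let $m_b(\theta)=\#\{j:\mu_{b,j}>\theta\}$. Then $\sum_b\int m_b\,d\theta=B\bar m$, where integrals without limits are over $[0,1)$.

Fix an integer $1\le u\le T$ and a number $\gamma\in[0,1]$. Put

$$
v(\theta)=\begin{cases}u-1,&\theta<\gamma,\\ u,&\theta\ge\gamma,\end{cases}
\qquad
k_b(\theta)=\min\{N,(m_b(\theta)-v(\theta))^+\},
$$

and define

$$
d_0=\sum_b\int(m_b-k_b)(N-k_b)\,d\theta,\qquad z=\sum_b\int k_b(T-m_b)\,d\theta .
$$

We first show that

$$
P_e(\mathcal A)\ge\rho^{-d_0}\left(c_0-C_0\,\rho^{z}/J\right), \tag{16}
$$

and then compare $(z,d_0)$ with the curve $D$.

### A. Probability of the outage set

Consider one block and omit its index. Define

$$
\gamma_j=\mu_j\ \ (j>u),\qquad\gamma_u=\min(\gamma,\mu_u),\qquad\gamma_j=0\ \ (j<u).
$$

For $1\le j\le T+1$, let $e^{(j)}_1\ge\dots\ge e^{(j)}_N$ be the $N$ largest of $\gamma_j,\dots,\gamma_T$, padded with zeros if necessary. Write $e_i=e^{(1)}_i$. Then $\#\{i:e_i>\theta\}=k(\theta)$.

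Let $\mathcal B$ be the set of outputs for which $\lambda_i(YY^\dagger)\le C\rho^{e_i}$ for all $i$, in every block. Here $C$ is a sufficiently large constant, fixed by the argument below. We claim that $\mathcal B$ has probability at least $c\rho^{-d_0}$ under each message.

Multiplying $Y$ on the right by a unitary matrix does not change $YY^\dagger$. We may therefore assume that the columns $y_j$ are independent $\mathcal{CN}(0,\lambda_j(A_w)I_N)$ vectors. Put $W_j=\sum_{j'\ge j}y_{j'}y_{j'}^\dagger$, with $W_{T+1}=0$.

We expose the columns in the order $j=T,\dots,1$. Let $\xi_1,\dots,\xi_N$ be ordered orthonormal eigenvectors of $W_{j+1}$, and require

$$
|\xi_i^\dagger y_j|^2\le\rho^{\max(e_i^{(j+1)},\,\gamma_j)},\qquad i=1,\dots,N. \tag{17}
$$

These requirements imply $\lambda_i(W_j)\lesssim\rho^{e_i^{(j)}}$, by downward induction on $j$. Indeed, let

$$E=\sum_i\rho^{e_i^{(j+1)}}\xi_i\xi_i^\dagger ,$$

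so that $W_{j+1}\preceq CE$ by the induction hypothesis. Split $y_j=y'+y''$, where $y'$ is the component along those $\xi_i$ with $e_i^{(j+1)}>\gamma_j$. By (17), $y'y'^\dagger\preceq NE$ and $\|y''\|^2\le N\rho^{\gamma_j}$. Hence

$$W_j\preceq C(E+y''y''^\dagger).$$

The matrix $E+y''y''^\dagger$ agrees with $E$ on the span of the $\xi_i$ just mentioned. On the orthogonal complement its largest eigenvalue is at most $(N+1)\rho^{\gamma_j}$, and by interlacing each later eigenvalue is at most the preceding eigenvalue of $E$. This completes the induction. So the events (17), taken over all columns and blocks, imply $\mathcal B$.

Given the columns already exposed, (17) has probability at least $c\rho^{-x_j}$, where

$$
x_j=\sum_i\big(\mu_j-\max(e^{(j+1)}_i,\gamma_j)\big)^+=\int_{\gamma_j}^{\mu_j}\#\{i:e_i^{(j+1)}\le\theta\}\,d\theta .
$$

If $\gamma_j\le\theta<\mu_j$, then $j\le u$, and no $j'\le j$ has $\gamma_{j'}>\theta$. The last integrand therefore equals $N-k(\theta)$.

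For fixed $\theta$, the number of indices $j$ with $\gamma_j\le\theta<\mu_j$ is $\min(m,v)$. This equals $m-k$ unless $k=N$. Hence

$$\sum_jx_j=\int(m-k)(N-k)\,d\theta ,$$

and the claim follows from the independence of the blocks.

### B. Volume of the outage set

Under Lebesgue measure on $\mathbb C^{N\times T}$, the ordered nonzero eigenvalues of $YY^\dagger$ have density [1]

$$
c\prod_i\lambda_i^{|N-T|}\prod_{i<i'}(\lambda_i-\lambda_{i'})^2\le c\prod_i\lambda_i^{N+T-2i}.
$$

Since $\sum_{i\le k}(N+T-2i+1)=k(N+T-k)$, we obtain

$$
\operatorname{vol}\mathcal B\lesssim\rho^{\sum_b\int k_b(N+T-k_b)\,d\theta}.
$$

Each density $p_w$ is at most $C\rho^{-NB\bar m}$, and the decoding regions are disjoint. Moreover,

$$k(N+T-k)-Nm=k(T-m)-(m-k)(N-k).$$

The probability that the output lies in $\mathcal B$ and is decoded correctly is thus at most $C\rho^{z-d_0}/J$. Subtracting this from the probability of $\mathcal B$ proves (16).

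### C. Comparison with the curve $D$

For a parameter $\tau>0$, define

$$
\varphi_v(m)=mN+(m-v)^+\big[\tau(T-m)-N-v\big].
$$

With $k=\min\{N,(m-v)^+\}$, we have

$$(m-k)(N-k)+\tau k(T-m)=\varphi_v(m).$$

This is direct when $m-v\le N$. The only other possibility is $m=T$, $v=0$, $N=T-1$, and then both sides vanish.

We will choose $\tau$, a number $\Phi$ and a number $a\in[0,N]$ with two properties. First, the line $x\mapsto\Phi-\tau Lx$ lies below $d_{K,N}$ on $[0,\infty)$. Second,

$$
\varphi_v(m)\le\Phi+a(m-K) \tag{18}
$$

for $v\in\{u-1,u\}$ and all values $m=m_b(\theta)$.

*Case $u\le K$.* Take

$$\tau=\frac{N-K+2u-1}{L},\qquad\Phi=\varphi_u(K)=\varphi_{u-1}(K),\qquad a=(\tau-1)u .$$

Then $\tau\ge1$ because $N\ge T-1$, and $a\le N$ because $u\le K\le L$. The line passes through the corner points of $d_{K,N}$ at $K-u$ and $K-u+1$, so it lies below $d_{K,N}$ by convexity.

For $m\ge v$,

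$$
\varphi_v(m)-\Phi=(m-K)\big[(\tau-1)v+\tau(T-K-m)\big].
$$

If $m<K$, then $T-K-m\ge1$, and the bracket is at least $(\tau-1)(u-1)+\tau\ge a$. If $m>K$, the hypothesis of the theorem forces $T\le2K+1$. Then $T-K-m\le0$, and the bracket is at most $a$. This proves (18) for $m\ge v$.

For $m<v$, we have $\varphi_v(m)=\varphi_v(v)-N(v-m)$, and (18) follows from $a\le N$.

*Case $u>K$.* Take

$$\tau=\frac{N+K-1}{L},\qquad\Phi=KN,\qquad a=N .$$

The line passes through the first two corner points of $d_{K,N}$. If $m>v$, then $m>K$, so $\tau(T-m)\le N+K-1<N+v$. Hence $\varphi_v(m)\le mN$ for all $m$, which is (18).

In both cases, integrating (18) over $\theta$ and summing over $b$ gives

$$d_0+\tau z\le B\Phi+Ba(\bar m-K).$$

Therefore

$$
d_0\le D\!\left(\frac z{BT}\right)+BN(\bar m-K)^+. \tag{19}
$$

### D. Choice of the parameters

The parameters $(u,1)$ and $(u-1,0)$ give the same function $v$. Thus $z$ varies continuously along the path from $(T,0)$ to $(1,1)$. At the start of the path $z=0$, and at its end $d_0=0$.

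Define $z^*$ by $\rho^{z^*}=c_0J/(2C_0)$. Then $z^*\ge0$ once $J\ge 2C_0/c_0$.

If $z=z^*$ somewhere on the path, then (16) and (19) give (8), because $D$ is Lipschitz and $z^*=BTr_J+O(1/\log\rho)$. Otherwise $z<z^*$ at the end of the path, and (16) gives $P_e\ge c_0/2$. ∎

## Appendix III: Proof of Theorem V.1

### A. Reduction to one profile

At least half of the codewords have energy at most $2BT$. For these,

$$I\preceq A_w\preceq\rho'I,\qquad\rho'=1+2BT\rho .$$

Classify them by the integers $\lfloor\log_2\lambda_j(A_{w,b})\rfloor$. There are at most $(1+\log_2\rho')^n$ classes. Let $\mathcal A_0$ be a largest class, and let $J_0=J\rho^{-o(1)}$ be its size. By (4),

$$
P_e\ge\frac{J_0}JP_e(\mathcal A_0)=\rho^{-o(1)}P_e(\mathcal A_0). \tag{20}
$$

Since $\log\rho'/\log\rho\to1$, we may write $\rho$ for $\rho'$ from now on. The family $\mathcal A_0$ has a profile $\mu$ with

$$\rho^{\mu_{b,j}}\le\lambda_j(A_{w,b})\le2\rho^{\mu_{b,j}},$$

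and $\mu_{b,j}=0$ for $j>M$. Theorem IV.1 and Corollary IV.1 apply to it with $\kappa=2^n$ and $\Gamma=\rho^{o(1)}$.

### B. The converse

If $M\le T/2$, then $K=M$, $\mu_{b,K+1}=0$ and $\bar m\le K$. Theorem IV.2 gives $P_e(\mathcal A_0)\ge\rho^{-D(r)-o(1)}$.

Otherwise $T=2K$. If $\bar m\le K$, the same bound follows from Theorem IV.2. If $\bar m>K$, the dual family has $T-\bar m<K$ effective antennas. Corollary IV.1 and Theorem IV.2 then give

$$
P_e(\mathcal A_0)\ge\frac1{2\Gamma}P_e(\mathcal A_0^\vee)\ge\rho^{-D(r)-o(1)}.
$$

All constants are independent of the profile, which may vary with $\rho$. The theorem now follows from (20). ∎

## Appendix IV: Proof of Proposition V.1

We use the following result, proved in [2] for $B=1$ and in [3] for general $B$. Let $L\ge K$ and $0<x<K$. For the $K\times N$ Rayleigh channel with $B$ independent blocks of length $L$ and perfect receiver CSI, there are codes with bounded average energy, size $\rho^{xBL+o(1)}$ and ML error probability at most $\rho^{-Bd_{K,N}(x)+o(1)}$.

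After discarding at most half of the codewords and changing the SNR by a constant factor, we may assume that each codeword $S=(S_1,\dots,S_B)$ has $\|S_b\|_F\le1$.

Fix a small $\epsilon>0$. Take such a code designed for SNR $\rho^{1-\epsilon}$, with

$$x=\frac{rT}{(1-\epsilon)L}.$$

Transmit $X_b=[\,I_K,\;S_b\,]$ from $K$ antennas. The power constraint holds, and the multiplexing gain is $r$.

Let $H_b$ now denote the $N\times K$ fading matrix of the active antennas. Write $Z_b=[Z_b^{\rm p},Z_b^{\rm d}]$ for the pilot and data parts of the noise. The pilots give the estimate

$$\hat H_b=H_b+\rho^{-1/2}Z_b^{\rm p},$$

and the data part of the output is

$$
\sqrt\rho\,\hat H_bS_b+V_b,\qquad V_b=Z_b^{\rm d}-Z_b^{\rm p}S_b .
$$

Decode to the nearest codeword, treating $\hat H$ as the channel. Since $\|V_b\|_F\le\|Z_b^{\rm d}\|_F+\|Z_b^{\rm p}\|_F$, the event $4\sum_b\|V_b\|_F^2>\rho^\epsilon$ has probability smaller than any power of $\rho$. Outside this event, an error requires a codeword $S'\ne S$ with

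$$
\rho^{1-\epsilon}\sum_b\|\hat H_b(S_b-S'_b)\|_F^2\le1. \tag{21}
$$

The estimate $\hat H$ is independent of the message and is distributed as $(1+1/\rho)^{1/2}H$. So (21) is no more likely than the same event with $H$ in place of $\hat H$.

Given the latter event, the coherent ML decoder at SNR $\rho^{1-\epsilon}$ errs with probability at least an absolute constant, because two noiseless outputs lie within unit distance. The probability of (21) is therefore at most

$$\rho^{-(1-\epsilon)Bd_{K,N}(x)+o(1)}.$$

Letting $\epsilon\to0$ gives $d^*(r)\ge D(r)$. ∎

## Appendix V: Proof of Theorem VI.1

The lower bound is Proposition V.1. For the upper bounds, let $\mathcal A_0$ be the family of Appendix III-A, and recall that $T=2K+1$.

### A. First bound

One of $\mathcal A_0$ and $\mathcal A_0^\vee$ has at most $K+\frac12$ effective antennas. Theorem IV.2, Corollary IV.1 and (20) give

$$P_e\ge\rho^{-D(r)-BN/2-o(1)}.$$

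### B. Second bound

If $\Gamma P_e(\mathcal A_0)>1/2$, the bound is immediate. Otherwise Theorem IV.1 provides a subfamily $\mathcal A_1$ with at least $J_0/2$ members and

$$
U(\mathcal A_1)\le2\Gamma P_e(\mathcal A_0). \tag{22}
$$

*Truncating* block $b$ at level $\theta$ means replacing every $A_{w,b}$ by $(A_{w,b}^{-1}+\rho^{-\theta}I)^{-1}$. This sends each eigenvalue $\lambda$ to a number between $\frac12\min(\lambda,\rho^\theta)$ and $\min(\lambda,\rho^\theta)$. The profile therefore becomes $\min(\mu_{b,j},\theta)$.

In the first expression in (5), truncation increases the denominator. It multiplies each of $\det P$ and $\det P'$ by at most $C\rho^{\sum_j(\mu_{b,j}-\theta)^+}$. Hence

$$
U(\text{before})\gtrsim\rho^{-N\sum_j(\mu_{b,j}-\theta)^+}\,U(\text{after}). \tag{23}
$$

Now perform the following steps in each block $b$.

1. If $\mu_{b,K+1}<\frac12$, replace every $A_{w,b}$ by $\rho A_{w,b}^{-1}$. This leaves $U$ unchanged. The middle exponent $\theta_b=\mu_{b,K+1}$ is now at least $\frac12$.
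2. Truncate at level $\theta_b$. The sum in (23) is at most $K(1-\theta_b)$, and the first $K+1$ exponents become equal to $\theta_b$.
3. Replace every $A_{w,b}$ by $\rho^{\theta_b}A_{w,b}^{-1}$. Again $U$ is unchanged. At most $K$ exponents are now nonzero, and none exceeds $\theta_b$.
4. Truncate at level $\frac12$. The sum in (23) is at most $K(\theta_b-\frac12)$.

Throughout these steps the eigenvalues stay within a factor of $4$ of the powers of $\rho$ given by the profile. The resulting family $\mathcal A_2$ satisfies

$$U(\mathcal A_1)\gtrsim\rho^{-BNK/2}\,U(\mathcal A_2).$$

Regarded as a family at SNR $\sqrt\rho$, it has at most $K$ nonzero exponents per block, and its multiplexing gain is $2r+o(1)$. By (6) and Theorem IV.2,

$$U(\mathcal A_2)\ge P_e(\mathcal A_2)\ge\rho^{-D(2r)/2-o(1)}.$$

Since $D(0)=BNK$, combining these estimates with (20) and (22) gives

$$P_e\ge\rho^{-(D(0)+D(2r))/2-o(1)}.\qquad∎$$
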